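\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{A Short Proof of the Lower Bound for Adaptive\\
Relaxed Locally Decodable Codes via Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Goldberg, Gur, and
Saraogi that every $q$-query relaxed locally decodable code
$C\colon\{0,1\}^k\to\{0,1\}^n$ has length $n=k^{1+\Omega(1/q)}$, even when its
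decoder is adaptive and has two-sided error. We obtain their exponent for all
completeness and soundness parameters, and gain a factor of $q$ in the bound.

The idea is to estimate, from a random sample of the codeword, the probability
that many independent runs of the decoder all output $1$. Soundness then follows
from Markov's inequality, and completeness from a second moment computation.
No exponential concentration inequality is used.
\end{abstract}

\section{Introduction}

A relaxed locally decodable code (RLDC) lets one read any bit of the message by
making $q$ queries to its encoding. If the encoding is intact, the decoder must
find the bit with probability at least $2/3$. If a small constant fraction of it
is corrupted, the decoder may give up, but it may return the wrong bit only with
probability at most $1/3$.

These codes were defined by Ben-Sasson, Goldreich, Harsha, Sudan, and
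Vadhan~\cite{BGHSV06}, whose construction encodes $k$ bits into
$n=k^{1+O(1/q)}$ bits (see~\cite{Gol24}). Goldberg, Gur, and
Saraogi~\cite{GGS26} recently showed that this is best possible, up to the
constant in the exponent, with no restriction on the code or on the decoder.
This note gives an elementary proof of their theorem, in a slightly stronger
form.

\begin{thm}\label{thm:intro}
For every constant $\varepsilon>0$, every $q$-query RLDC
$C\colon\{0,1\}^k\to\{0,1\}^n$ whose decoding radius is constant satisfies
\[
  n=\Omega_\varepsilon\left(q^{-1}
  \left(\frac{k}{\log k}\right)^{1+\frac{1}{(2+\varepsilon)q}}\right).
\]
\end{thm}

Here $q$ may grow with $k$. The bound in~\cite{GGS26} has $q^{-2}$ in place of
$q^{-1}$. Theorem~\ref{thm:main} below treats general completeness and soundness
probabilities, and implies \cite[Theorem~5.1]{GGS26}.

\subsection{The Repeated Horvitz--Thompson Estimator}

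Suppose that we see each coordinate of a word independently with probability
$p$, and want to know how likely a query algorithm is to accept this word. The
Horvitz--Thompson estimator~\cite{HT52} adds up the probabilities of the
accepting runs that we can see in full, dividing each by the chance of seeing
it. The lower bound calls for an estimate that is exponentially unlikely to be
too large, and this estimator does not provide one \cite[Section~2.3]{GGS26}.

The remedy in~\cite{GGS26} is a capped estimator, defined by a linear program.
Its analysis shows that the optimum is a self-bounding function, applies two
concentration theorems from~\cite{BLM13}, and bounds the bias due to capping
through the variances of discrete derivatives. It also relies on the spreadness
extraction lemma of~\cite{GGS25}.

We keep the original estimator and change the algorithm to which it is applied.
The new algorithm runs the decoder $t$ times and accepts if every run outputs
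$1$. When $1$ is the wrong answer, the quantity being estimated is already
exponentially small, so Markov's inequality gives the required tail bound. This
removes the linear program, the self-bounding machinery, and the bias. We also
prove directly, in half a page, the one combinatorial lemma that we need.
The only outside tools are the inequalities of Markov, Chebyshev, and Fano, and
the chain rule for entropy.

\subsection{Related Work}

Proving lower bounds by decoding from a random sample goes back to Katz and
Trevisan~\cite{KT00}. Gur and Lachish~\cite{GL19} brought the method to RLDCs by
trying all values for the frequently queried (``heavy'') coordinates.
Dall'Agnol, Gur, and Lachish~\cite{DGL23} reached
$n=k^{1+\widetilde\Omega(1/q^2)}$ for adaptive decoders. For non-adaptive
decoders with perfect completeness, Goldreich~\cite{Gol23} gave a simple proof
of $n=k^{1+\Omega(1/q^2)}$, and Goldberg, Gur, and Saraogi~\cite{GGS25} proved
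$n=k^{1+\Omega(1/q)}$.

The closest work is~\cite{GGS26}, and the outer structure of our proof comes
from there: decoding each bit separately, trying every candidate for the set of
heavy coordinates, and comparing a Horvitz--Thompson-type estimate with a
threshold. Lemma~\ref{lemma:heavy} is a streamlined variant of the extraction
lemma of~\cite{GGS25}, and rests on their notion of a good boundary. A ranked
version of that lemma, together with the uncapped estimator, was used by
Carenini~\cite{Car26} for non-adaptive property testers; we know that work only
from its description in~\cite{GGS26}.

Counting tuples of disjoint sets is a classical way to handle upper tails; see
Erd\H{o}s and Tetali~\cite{ET90} and Janson and Ruci\'nski~\cite{JR04}. The
induction in Lemma~\ref{lemma:lower} is of the kind used to prove the local
lemma~\cite{EL75}. What we add is the observation that repetition can replace
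capping, together with the analysis in Section~\ref{sec:estimator}.

\subsection*{AI Disclosure}
This note, including its proofs, was produced by an AI system.

\section{Proof Overview}

Let $W$ contain each coordinate independently with probability $p$. If every
bit $x_i$ can be predicted from the values of $c=C(x)$ on $W$, then
$pn=\Omega(k)$. We want such a predictor with $p\approx n^{-\Theta(1/q)}$.

\paragraph{The test.}
The sample will miss most of the heavy coordinates, so we guess a set $H$ and
the values of $c$ on it. Writing these values into $c$ gives a word $y$ close to
$c$. We form an unbiased, nonnegative estimate $Z$ of the probability that
$t=\Theta(|H|\log n)$ runs of the decoder on $y$ all output $1$. We declare
$x_i=1$ if some guess gives $Z\ge\theta^t$, where $\theta$ is a constant
slightly above $1/3$.

\paragraph{Soundness.}
If $x_i=0$, then $\E[Z]\le 3^{-t}$ for every guess, so a guess passes with
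probability at most $(3\theta)^{-t}$. This is small enough for a union bound,
since there are at most $(2n)^h$ guesses with $|H|=h$.

\paragraph{Completeness.}
If $x_i=1$, it is enough that one guess passes with constant probability. We
take $y=c$, so there is just one distribution of query sets to study and
adaptivity plays no role. We choose $H$ so that, after some query sets are
discarded, two of the remaining ones rarely meet outside $H$. By Chebyshev's
inequality, the estimate for a single run then exceeds $\theta$ with room to
spare. Because collisions are rare, each further run multiplies the
contribution of the collision-free tuples of runs by at least $\theta$.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, and $\log$ for the base-$2$ logarithm. A
\emph{sub-distribution} $\mu$ assigns weights $\mu(S)\ge0$ to the sets
$S\subseteq[n]$, with total mass $\|\mu\|=\sum_S\mu(S)\le1$. We write
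$\sigma\le\mu$ if $\sigma(S)\le\mu(S)$ for all $S$.

Given $p\in(0,1]$, the \emph{sample} $W$ contains each element of $[n]$
independently with probability $p$. For $A\subseteq[n]$, let
$\chi(A)=p^{-|A|}$ if $A\subseteq W$, and $\chi(A)=0$ otherwise. Then
\begin{equation}\label{eq:chi}
  \E[\chi(A)]=1
  \qquad\text{and}\qquad
  \chi(A)\,\chi(B)=p^{-|A\cap B|}\,\chi(A\cup B).
\end{equation}

\subsection{Relaxed Locally Decodable Codes}

\begin{definition}[\cite{BGHSV06}]
Let $q\ge1$ be an integer and let $\delta,\alpha,\beta\in(0,1]$. A map
$C\colon\{0,1\}^k\to\{0,1\}^n$ is a \emph{$(q,\delta,\alpha,\beta)$-RLDC} if it
has a randomized decoder $D$ of the following kind. Given $i\in[k]$, it makes at
most $q$ queries, possibly adaptively, to a word $y\in\{0,1\}^n$, and returns
$D^y(i)\in\{0,1,\bot\}$. For all $x$ and $i$:
\begin{enumerate}
  \item if $y=C(x)$, then $\Pr[D^y(i)=x_i]\ge\alpha$;
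  \item if $y$ differs from $C(x)$ in at most $\delta n$ places, then
        $\Pr[D^y(i)\in\{x_i,\bot\}]\ge\beta$.
\end{enumerate}
\end{definition}

If $\alpha+\beta>1$, then $C$ is injective, and so $n\ge k$. Indeed, if
$C(x)=C(x')$ and $x_i\ne x'_i$, then on this word the decoder would output $x_i$
with probability both at least $\alpha$ and at most $1-\beta$.

\section{The Repeated Horvitz--Thompson Estimator}\label{sec:estimator}

In this section we define the estimator and give a condition under which it is
unlikely to be small. All probabilities are over the sample $W$.

\subsection{The Estimator and Its Mean}

\begin{definition}
For a sub-distribution $\mu$, a set $H\subseteq[n]$, and an integer $t\ge1$, let
\[
  Z_t(\mu,H)=\sum_{S_1,\dots,S_t}\mu(S_1)\cdots\mu(S_t)\;
  \chi\bigl((S_1\cup\dots\cup S_t)\setminus H\bigr).
\]
\end{definition}

A coordinate lying in several of the sets contributes the factor $1/p$ only
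once. This is what distinguishes $Z_t$ from the $t$-th power of $Z_1$, and it
makes the mean immediate from~\eqref{eq:chi}.

\begin{observation}\label{obs:mean}
We have $\E[Z_t(\mu,H)]=\|\mu\|^t$. Also, $0\le Z_t(\sigma,H)\le Z_t(\mu,H)$ for
every sub-distribution $\sigma\le\mu$.
\end{observation}

\subsection{Small Overlap Implies a Large Estimate}

Fix $H$, and write $S\sim S'$ if $S$ and $S'$ have a common element outside $H$.
The \emph{overlap} of a sub-distribution $\sigma$ is the usual second moment
quantity
\[
  \Delta(\sigma,H)=\sum_{S\sim S'}\sigma(S)\,\sigma(S')\,
  p^{-|(S\cap S')\setminus H|}.
\]
Sums over $S\sim S'$ range over ordered pairs, and $S=S'$ is allowed.

\begin{lemma}\label{lemma:lower}
Let $0<\gamma\le\theta$. If $\|\sigma\|\ge\theta+2\gamma$ and
$t\,\Delta(\sigma,H)\le\gamma^2/6$, then
\[
  \Pr\bigl[Z_t(\sigma,H)\ge\theta^t\bigr]\ge 2/3 .
\]
\end{lemma}

\begin{proof}
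Write $\Delta=\Delta(\sigma,H)$, and put
\[
  w(S)=\sigma(S)\,\chi(S\setminus H),\qquad
  R=\sum_S w(S),\qquad
  Y=\sum_{S\sim S'}w(S)\,w(S').
\]
By~\eqref{eq:chi}, we have $\E[R]=\|\sigma\|$, $\E[Y]=\Delta$, and
\[
  \Var(R)=\sum_{S,S'}\sigma(S)\,\sigma(S')
  \bigl(p^{-|(S\cap S')\setminus H|}-1\bigr)\le\Delta .
\]
Chebyshev's inequality gives $\Pr[R<\theta+\gamma]\le\Delta/\gamma^2\le1/6$, and
Markov's inequality gives $\Pr[tY>\gamma^2]\le1/6$. It therefore suffices to
prove $Z_t(\sigma,H)\ge\theta^t$ for every $W$ with $R\ge\theta+\gamma$ and
$tY\le\gamma^2$.

Call a tuple $(S_1,\dots,S_s)$ \emph{free} if $S_a\not\sim S_b$ for all
$a\ne b$. Let $F_s$ be the sum of $w(S_1)\cdots w(S_s)$ over all free
$s$-tuples, so that $F_0=1$ and $F_1=R$. Since $\chi$ is multiplicative on
disjoint sets, $F_t$ is exactly the contribution of the free tuples to
$Z_t(\sigma,H)$. Hence $Z_t(\sigma,H)\ge F_t$.

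Append an arbitrary set $S$ to a free $s$-tuple. Either the result is free, or
$S\sim S_a$ for one of the $s$ positions $a$, while the other $s-1$ sets form a
free tuple. Summing the weights gives
\[
  R\,F_s\le F_{s+1}+s\,Y F_{s-1}.
\]
Thus, if $1\le s<t$ and $F_s\ge\theta F_{s-1}$, then
\[
  F_{s+1}\ge\Bigl(R-\frac{sY}{\theta}\Bigr)F_s
  \ge\Bigl(\theta+\gamma-\frac{\gamma^2}{\theta}\Bigr)F_s\ge\theta F_s .
\]
As $F_1\ge\theta F_0$, induction yields $F_t\ge\theta^t$.
\end{proof}

\section{Proof of the Lower Bound}

We now prove the general statement. Theorem~\ref{thm:intro} is the case
$\alpha=\beta=2/3$, in which $\lambda=2$.

\begin{theorem}\label{thm:main}
Let $\alpha+\beta>1$, let $\lambda=\frac{\alpha}{\alpha+\beta-1}$, and let
$\varepsilon>0$. Every $(q,\delta,\alpha,\beta)$-RLDC
$C\colon\{0,1\}^k\to\{0,1\}^n$ with $k\ge2^{1/\delta}$ satisfies
\[
  n=\Omega\left(q^{-1}
  \left(\frac{k}{\log k}\right)^{1+\frac{1}{(\lambda+\varepsilon)q}}\right),
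\]
where the implied constant depends only on $\varepsilon$, $\alpha$, and $\beta$.
\end{theorem}

For constant $\delta$, the condition $k\ge2^{1/\delta}$ just says that $k$ is
large enough.

\subsection{Lower Bounds from Sample-Based Decoders}

Following~\cite{GGS26}, a \emph{sample-based decoder} for $C$ with sampling
probability $p$ is a function that maps $(W,C(x)|_W)$ to a string
$\hat x\in\{0,1\}^k$, such that $\Pr_W[\hat x_i\ne x_i]\le1/3$ for all $x$ and
$i$. The next lemma is standard (cf.~\cite{KT00,GGS26}).

\begin{lemma}\label{lemma:entropy}
If $C$ has a sample-based decoder with sampling probability $p$, then
$k\le13pn$.
\end{lemma}

\begin{proof}
Let $X\in\{0,1\}^k$ be uniform and independent of $W$, and let $V=C(X)|_W$.
Write $\Ent$ for Shannon entropy. Fano's inequality says that a bit that can be
predicted with error at most $1/3$ has conditional entropy at most
$\frac13\log3+\frac23\log\frac32<\frac{12}{13}$. Since $V$ consists of $|W|$
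bits,
\[
  k=\Ent(X\mid W)\le\Ent(V\mid W)+\sum_{i=1}^k\Ent(X_i\mid V,W)
  \le pn+\tfrac{12}{13}k. \qedhere
\]
\end{proof}

\subsection{Sample-Based Decoders from Relaxed Decoders}

\begin{lemma}\label{lemma:decoder}
Let $C$ be a $(q,\delta,\alpha,\beta)$-RLDC of length $n$. Suppose that an
integer $d\ge1$ and a real $\gamma>0$ satisfy
\begin{equation}\label{eq:gap}
  \alpha\Bigl(1-\frac{q}{d+1}\Bigr)\ge1-\beta+3\gamma ,
\end{equation}
and set
\begin{equation}\label{eq:params}
  L=\Bigl\lceil\frac{\ln(8n)}{\gamma}\Bigr\rceil,\qquad
  r=(\delta n)^{1/d},\qquad
  p=\frac{12\,qL}{\gamma^2\,r}.
\end{equation}
If $p\le1$, then $C$ has a sample-based decoder with sampling probability $p$.
\end{lemma}

We first find the set $H$ needed for completeness, then describe the decoder,
and then analyze it.

\subsubsection{Choosing the Heavy Coordinates}

\begin{lemma}\label{lemma:heavy}
Let $\mu$ be a sub-distribution supported on sets of size at most $q$. Let
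$d\ge1$ be an integer, let $p\in(0,1]$, and let $r$ satisfy $pr\ge2$ and
$r^d\le n$. Then there are a set $H\subseteq[n]$ with $1\le|H|\le r^d$ and a
sub-distribution $\sigma\le\mu$ such that
\[
  \|\sigma\|\ge\Bigl(1-\frac{q}{d+1}\Bigr)\|\mu\|
  \qquad\text{and}\qquad
  |H|\cdot\Delta(\sigma,H)\le\frac{2q}{pr}.
\]
\end{lemma}

\begin{proof}
Let $\deg(u)=\sum_{S\ni u}\mu(S)$, and renumber the coordinates in order of
non-increasing degree. The degrees sum to at most $q$, so $\deg(u)\le q/u$.

\emph{Choosing a scale.}
Call an integer $j\ge0$ \emph{bad} for a set $S$ if, for some integer $s\ge1$,
the interval $(r^j,r^{j+s}]$ contains at least $s$ elements of $S$. At most
$|S|$ integers are bad for $S$. To see this, take the least bad $j$ and a
corresponding $s$, and charge the integers $j,\dots,j+s-1$ to distinct elements
of $S$ in $(r^j,r^{j+s}]$. Repeat with the least bad integer that is at least
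$j+s$, and so on. The intervals used are disjoint, so no element is charged
twice.

By averaging, there is a $j\in\{0,\dots,d\}$ such that the sets for which $j$ is
bad have mass at most $\frac{q}{d+1}\|\mu\|$. Let $\sigma$ be $\mu$ with the
weights of these sets changed to zero, and let
$H=\{1,\dots,\lfloor r^j\rfloor\}$.

\emph{Bounding the overlap.}
Fix $S$ with $\sigma(S)>0$, and list $S\setminus H$ as $u_1<\dots<u_\ell$.
Since $j$ is not bad for $S$, we have $u_s>r^{j+s}$ for every $s$. Group the
sets $S'\sim S$ by the largest $s$ with $u_s\in S'$. The sets in group $s$ have
total mass at most $\deg(u_s)\le q/r^{j+s}$, and each satisfies
$|(S\cap S')\setminus H|\le s$. Therefore
\[
  \sum_{S':\,S'\sim S}\sigma(S')\,p^{-|(S\cap S')\setminus H|}
  \le\frac{q}{r^j}\sum_{s\ge1}(pr)^{-s}
  \le\frac{q}{|H|}\cdot\frac{2}{pr}.
\]
Multiplying by $\sigma(S)$ and summing over $S$ completes the proof.
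\end{proof}

\subsubsection{The Construction}

Take the parameters of Lemma~\ref{lemma:decoder}, and set
$\theta=1-\beta+\gamma$. By~\eqref{eq:gap}, $\gamma\le\theta\le1$. Fix
$i\in[k]$. For a word $y\in\{0,1\}^n$, define the sub-distribution
\[
  \mu_y(S)=\Pr\bigl[D^y(i)\text{ outputs $1$, and the set of coordinates it
  queries is exactly }S\bigr].
\]
It is supported on sets of size at most $q$, and $\|\mu_y\|=\Pr[D^y(i)=1]$.

\begin{construction}\label{con:decoder}
Let $c=C(x)$. A \emph{guess} consists of a set $H\subseteq[n]$ with
$1\le|H|\le\delta n$ and an assignment $\kappa\in\{0,1\}^H$. Given a guess, let
$y$ be the word that equals $\kappa$ on $H$ and $c$ elsewhere, and let $t=L|H|$.
The guess \emph{passes} if
\[
  Z_t(\mu_y,H)\ge\theta^t .
\]
Output $\hat x_i=1$ if some guess passes, and $\hat x_i=0$ otherwise.
\end{construction}

\begin{claim}\label{claim:view}
The output $\hat x_i$ is a function of $(W,c|_W)$.
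\end{claim}

\begin{proof}
A term of $Z_t(\mu_y,H)$ vanishes unless all of its sets lie in $W\cup H$, where
$y$ is known. Moreover, $\mu_y(S)$ depends only on $y|_S$: once the coins of $D$
are fixed, a run that queries exactly $S$ is unaffected by changing $y$ outside
$S$.
\end{proof}

\subsubsection{The Analysis}

Lemma~\ref{lemma:decoder} follows from Claim~\ref{claim:view} and the next two
claims.

\begin{claim}[Soundness]
If $x_i=0$, then the probability that some guess passes is at most $1/3$.
\end{claim}

\begin{proof}
Fix a guess. Its word $y$ does not depend on $W$ and differs from $c$ in at most
$\delta n$ places, so $\|\mu_y\|\le1-\beta=\theta-\gamma$. By
Observation~\ref{obs:mean} and Markov's inequality, the guess passes with
probability at most
\[
  \Bigl(\frac{\theta-\gamma}{\theta}\Bigr)^{t}
  \le e^{-\gamma L|H|}\le(8n)^{-|H|}.
\]
There are at most $(2n)^h$ guesses with $|H|=h$, and
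$\sum_{h\ge1}(2n)^h(8n)^{-h}=1/3$.
\end{proof}

\begin{claim}[Completeness]
If $x_i=1$, then there is a guess that passes with probability at least $2/3$.
\end{claim}

\begin{proof}
We have $pr=12qL/\gamma^2\ge2$ and $r^d=\delta n$, so Lemma~\ref{lemma:heavy}
applies to $\mu_c$. It gives a set $H$ with $1\le|H|\le\delta n$ and a
sub-distribution $\sigma\le\mu_c$, neither of which depends on $W$. Consider the
guess $(H,c|_H)$, for which $y=c$. Since $\|\mu_c\|\ge\alpha$,
inequality~\eqref{eq:gap} gives $\|\sigma\|\ge\theta+2\gamma$. Also,
\[
  t\,\Delta(\sigma,H)=L\,|H|\,\Delta(\sigma,H)\le\frac{2qL}{pr}
  =\frac{\gamma^2}{6}.
\]
By Observation~\ref{obs:mean} and Lemma~\ref{lemma:lower}, with probability at
least $2/3$ we have $Z_t(\mu_c,H)\ge Z_t(\sigma,H)\ge\theta^t$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
  d=\lfloor(\lambda+\varepsilon)q\rfloor
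  \qquad\text{and}\qquad
  \gamma=\frac13\Bigl(\frac{\alpha}{\lambda}
  -\frac{\alpha}{\lambda+\varepsilon}\Bigr)>0 .
\]
As $\lambda\ge1$, we have $d\ge1$. Since $d+1>(\lambda+\varepsilon)q$ and
$\alpha/\lambda=\alpha+\beta-1$,
\[
  \alpha\Bigl(1-\frac{q}{d+1}\Bigr)
  \ge\alpha-\frac{\alpha}{\lambda+\varepsilon}=1-\beta+3\gamma ,
\]
which is~\eqref{eq:gap}. Define $L$, $r$, and $p$ by~\eqref{eq:params}. If
$p\le1$, then Lemmas~\ref{lemma:entropy} and~\ref{lemma:decoder} give
$k\le13pn$. If $p>1$, the same inequality follows from $k\le n$. In both cases,
\[
  n\ge\frac{k}{13p}=\frac{\gamma^2\,k\,(\delta n)^{1/d}}{156\,qL}.
\]
The theorem is trivial when $n>k^2$, so assume $n\le k^2$. Then
$L=O(\gamma^{-1}\log k)$. Furthermore, $\delta n\ge\delta k\ge k/\log k$,
because $k\ge2^{1/\delta}$. Hence
\[
  n=\Omega\left(\frac{\gamma^3}{q}
  \Bigl(\frac{k}{\log k}\Bigr)^{1+1/d}\right)
\]
with an absolute implied constant. This proves the theorem, since
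$d\le(\lambda+\varepsilon)q$ and $\gamma$ depends only on $\varepsilon$,
$\alpha$, and $\beta$.
\end{proof}

\begin{thebibliography}{BGHSV06}

\bibitem[BGHSV06]{BGHSV06}
E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan.
Robust PCPs of proximity, shorter PCPs, and applications to coding.
\emph{SIAM Journal on Computing}, 36(4):889--974, 2006.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[Car26]{Car26}
G.~Carenini. Work on ranked spreadness and sample-based testing, 2026, as
described in \cite[Section~2.3]{GGS26}.

\bibitem[DGL23]{DGL23}
M.~Dall'Agnol, T.~Gur, and O.~Lachish.
A structural theorem for local algorithms with applications to coding, testing,
and verification. \emph{SIAM Journal on Computing}, 52(6), 2023.

\bibitem[EL75]{EL75}
P.~Erd\H{o}s and L.~Lov\'asz.
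Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem[ET90]{ET90}
P.~Erd\H{o}s and P.~Tetali.
Representations of integers as the sum of $k$ terms.
\emph{Random Structures \& Algorithms}, 1(3), 1990.

\bibitem[GGS25]{GGS25}
G.~Goldberg, T.~Gur, and S.~Saraogi.
Nearly tight lower bounds for relaxed locally decodable codes via robust
daisies. arXiv:2511.21659, 2025.

\bibitem[GGS26]{GGS26}
G.~Goldberg, T.~Gur, and S.~Saraogi.
Lower bounds for adaptive relaxed locally decodable codes via the capped
Horvitz--Thompson estimator. arXiv:2611.04678, 2026.

\bibitem[GL19]{GL19}
T.~Gur and O.~Lachish.
A lower bound for relaxed locally decodable codes. arXiv:1904.08112, 2019.

\bibitem[Gol23]{Gol23}
O.~Goldreich.
On the lower bound on the length of relaxed locally decodable codes.
ECCC TR23-064, 2023.

\bibitem[Gol24]{Gol24}
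O.~Goldreich.
On the relaxed LDC of BGHSV: A survey that corrects the record.
ECCC TR24-078, 2024.

\bibitem[HT52]{HT52}
D.~G. Horvitz and D.~J. Thompson.
A generalization of sampling without replacement from a finite universe.
\emph{Journal of the American Statistical Association}, 47(260), 1952.

\bibitem[JR04]{JR04}
S.~Janson and A.~Ruci\'nski.
The deletion method for upper tail estimates.
\emph{Combinatorica}, 24(4), 2004.

\bibitem[KT00]{KT00}
J.~Katz and L.~Trevisan.
On the efficiency of local decoding procedures for error-correcting codes.
In \emph{STOC}, 2000.

\end{thebibliography}
\end{document}
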